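\documentclass[11pt, oneside]{amsart}
\usepackage{mathtools, amssymb, amsthm, geometry, enumerate, hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\sG}{\mathsf G}
\newcommand{\sT}{\mathsf T}
\newcommand{\sX}{\mathsf X}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\ol}{\overline}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
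\newtheorem{notn}[thm]{Notation}
\numberwithin{equation}{section}

\title{On the cohomology of parahoric subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rational cohomology of a compact $p$-adic Lie group is determined by its Lie algebra, but the integral and mod $p$ cohomology of the groups occurring in representation theory is known in few cases. Let $G$ be a connected reductive group over a finite extension $K/\Q_p$. We show that if $p-1>eh$, which is the range where a Moy-Prasad filtration gives a $p$-valuation on a pro-$p$ Iwahori subgroup, then the $\Z_p$-cohomology of every parahoric subgroup of $G(K)$ is a torsion-free exterior algebra. Both $K$ and $G$ may be ramified, and $G$ need not be quasisplit; we only ask that its connected center have no $K$-point of order $p$. This was known for split groups over unramified fields and for Morava stabilizer groups. The main step is a computation of the weight zero cohomology of the Lazard Lie algebra, which we obtain from the Hochschild homology of a highest weight category.
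\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Lazard theory and cohomology}

One of the purposes of Lazard's theory \cite{Laz} was to compute continuous cohomology. Let $G$ be a connected reductive group over a finite extension $K/\Q_p$ with ramification degree $e=e_K$, and let $P\leq G(K)$ be compact and open. Lazard showed that $H^*(P,\Q_p)$ is the cohomology of the Lie algebra of $P$, and that $H^*(P,\F_p)$ is the exterior algebra on $H^1$ when $P$ is uniform. The subgroups that matter most for mod $p$ representation theory are the parahoric subgroups, such as $\mathrm{GL}_n(\mc O_K)$. These are not uniform, and neither theorem determines their mod $p$ cohomology.

One can approach them through a pro-$p$ Iwahori subgroup $I^+$. Lahiri and Sorensen \cite{LS} constructed a saturated $p$-valuation on $I^+$ when $G$ is split and $p-1>eh$, where $h$ is the Coxeter number. Perdue \cite{Per} recently extended this to nonsplit groups, and described the associated graded Lie algebra by means of the Moy-Prasad isomorphism. A spectral sequence \cite{SW,Sor} leads from the cohomology of this Lie algebra to that of $I^+$, so the remaining problem is to compute its first page. The strongest result in this direction is \cite[Theorem 1.1]{DLH}.

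\begin{thm}[Dotto-Le Hung]\label{DLH}
Suppose that $G$ is split, $e=1$, and $p-1>h$. Then $G(\mc O_K)$ and its Iwahori subgroups have the same mod $p$ cohomology, and this is an exterior algebra.
\end{thm}

They also treat the Morava stabilizer group of height $n$ for $p-1>n$, improving an inexplicit bound of Kang and Salch \cite{KS}, and they expect their method to apply to the other inner forms of unramified groups over $\Q_p$. The method is a reduction to the Hodge cohomology of the flag variety, and it relies on the absence of ramification.

\subsection{Truncated loop algebras}

In general, the Lazard Lie algebra of $I^+$ is a form of a sum of algebras $\mf i^+/z^e\mf i^+$, where $\mf i^+$ is the pro-nilpotent radical of an Iwahori subalgebra in a possibly twisted loop algebra. Even over the complex numbers, the cohomology of such truncations is hard to compute. For $\mf g[z]/z^e$ this is the strong Macdonald conjecture of Hanlon and Feigin, which refines Macdonald's constant term identity and was proved by Fishel, Grojnowski and Teleman \cite{FGT}. Slofstra \cite{Slo} extended their theorem to Iwahori subalgebras and to twisted loop algebras. Both proofs find harmonic cocycles for a positive definite metric. They therefore apply in characteristic $p$ only after discarding an unspecified finite set of primes depending on $e$ and the root system.

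\subsection{Main results}

\subsubsection{Parahoric subgroups}

We assume throughout that $p>2$. For an absolutely simple group $H$ over a $p$-adic field, let $h(H)$ be the twisted Coxeter number of $H$ over the maximal unramified extension. This is the usual Coxeter number if $H$ splits there, and is otherwise given by
\begin{equation}\label{table}
\begin{array}{c|ccccc}
\text{type}&{}^2A_{2n-1}&{}^2A_{2n}&{}^2D_n&{}^{3,6}D_4&{}^2E_6\\ \hline
h&4n-2&4n+2&2n&12&18.
\end{array}
\end{equation}
Write the simply connected cover of the derived group of $G$ as $G_{\rm sc}=\prod_i \mathrm R_{K_i/K}H_i$ with each $H_i$ absolutely simple, and let $Z$ be the connected center of $G$. Let $d_1,\ldots,d_r$ be the degrees of the basic invariants of the absolute Weyl group on a Cartan subalgebra, so that $1$ occurs $\dim Z$ times. We prove the following in Section \ref{parahoric}.

\begin{thm}\label{main}
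Assume that $p-1>e_{K_i}h(H_i)$ for all $i$, and that $Z(K)$ has no element of order $p$. Then for every parahoric subgroup $P\leq G(K)$, there is an isomorphism of graded $\Z_p$-algebras
$$H^*(P,\Z_p)\cong \ext_{\Z_p}(y_1,\ldots,y_r)^{\otimes [K:\Q_p]},\qquad \deg y_i=2d_i-1.$$
In particular, $H^*(P,\Z_p)$ is torsion-free, and $H^*(P,\F_p)$ is the corresponding exterior algebra over $\F_p$. Moreover, restriction from $P$ to any Iwahori subgroup of $P$ is an isomorphism.
\end{thm}

For example, $\mathrm{GL}_n(\mc O_K)$ has the $\Z_p$-cohomology ring of the manifold $\mathrm U(n)^{[K:\Q_p]}$ whenever $p-1>en$, and so does $\mc O_D^\times$ for a central division algebra $D/K$ of degree $n$. The inequality in Theorem \ref{main} is the one under which \cite{Per} gives a $p$-valuation on a full pro-$p$ Iwahori subgroup (Remark \ref{range}), and the theorem becomes false if equality is allowed (Remark \ref{sharp}). Corollary \ref{noncompact} gives the same answer for the subgroup of $G(K)$ generated by all parahoric subgroups.

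\subsubsection{The Lazard Lie algebra}

Theorem \ref{main} rests on the following result, proved in Section \ref{lie}. Here $\mf i^+$ belongs to the loop algebra over $\ol\F_p$ of a simply connected simple group twisted by any pinned automorphism, $h$ is the twisted Coxeter number, and $T_0$ is a maximal torus of the Iwahori subgroup. (See Subsection \ref{review} for precise definitions.)

\begin{thm}\label{main-lie}
If $p>\max\{eh,3\}$, then $H^*(\mf i^+/z^e\mf i^+,\ol\F_p)^{T_0}$ is an exterior algebra, with $e$ generators of degree $2d_i-1$ for each $1\leq i\leq r$.
\end{thm}

The characteristic zero analogue is due to Slofstra. Our proof uses neither \cite{Slo} nor \cite{FGT}. We first compute the cohomology of a special parahoric arc group $\mc P$ acting on its coordinate ring by conjugation (Theorem \ref{conj}). This is dual to a Hochschild homology, and the filtration by highest weights breaks it into the Hochschild homology of polynomial rings. The Springer resolution and a Cartan model then lead from $\mc P$ to the truncated Lie algebra.

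Several of the ingredients are borrowed. In characteristic zero, the filtration comes from the BGG reciprocity of Chari and Ion \cite{CI}; see also the Peter-Weyl theorem of \cite{FKM}. We carry it to characteristic $p$ by a dimension count in the style of \cite{BBCKL}, using \cite{BMM} in the untwisted case. The idea of studying a truncation through cohomology with symmetric algebra coefficients is Feigin's (see \cite{FGT}), and our Cartan model is a version of Getzler's \cite{Get}. The final passage from the Lie algebra to the group follows the pattern of \cite{DLH}.

\subsection{Statement of AI use}
This article, including its proofs, was produced by an AI system.

\section{Background}

\subsection{\texorpdfstring{$p$}{p}-valuations and cohomology}

We normalize all valuations by $v(p)=1$, and refer to \cite{KP} for Bruhat-Tits theory. Cohomology of profinite groups is always continuous. We will use three results from Lazard theory.

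\begin{thm}[{\cite[Theorems 1.2 and 1.6]{Per}}]\label{perdue}
Suppose that $G$ splits over a tame extension of $K$, and let $x$ be a point of its building. The Moy-Prasad filtration defines a saturated $p$-valuation on $G_{x,\frac1{p-1}+}$, and the logarithm induces an isomorphism of Lie $\F_p[\varepsilon]$-algebras
$$\gr G_{x,\frac1{p-1}+}\cong \gr \Lie(G)_{x,\frac1{p-1}+},$$
where $\varepsilon$ acts on the right by multiplication by $p$.
\end{thm}

Being induced by the logarithm, this isomorphism commutes with conjugation by $G_{x,0}$.

\begin{thm}[{\cite[Theorem 5.5]{Sor}}]\label{spectral}
For a $p$-valued pro-$p$ group $H$ of finite rank, there is a convergent multiplicative spectral sequence
$$E_1=H^*(\gr H/\varepsilon\gr H,\F_p)\implies H^*(H,\F_p).$$
\end{thm}

It comes from the filtration induced on the standard cochain complex, so automorphisms of $H$ preserving the $p$-valuation act on it.

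\begin{thm}[{\cite[V.2.4.10]{Laz}, \cite[Section 3]{CW}}]\label{rational}
For $P\leq G(K)$ compact and open, each $H^n(P,\Z_p)$ is finitely generated, and $H^*(P,\Q_p)$ is naturally the cohomology of $\Lie(G)$ viewed as a Lie $\Q_p$-algebra. In particular, it has dimension $2^{r[K:\Q_p]}$.
\end{thm}

\subsection{Review of twisted loop groups}\label{review}

The notation of this subsection is in force until the end of Section \ref{lie}. General references are \cite[Chapter 8]{Kac} and \cite{PR}.

\begin{notn}
Let $k=\ol\F_p$. Let $\sG$ be a simply connected simple $k$-group of rank $r$ with a pinning, and write $\sT$, $\Phi$ and $\mf g$ for its maximal torus, root system and Lie algebra. Let $\sigma$ be a pinned automorphism. Write $h_0$ for the Coxeter number of $\Phi$, and $h\geq h_0$ for the twisted Coxeter number \eqref{table}. We assume that $p>\max\{h,3\}$.

Outside type ${}^2A_{2n}$, set $\theta=\sigma$. In type ${}^2A_{2n}$, set $\theta(g)=\Psi^{-1}\,{}^tg^{-1}\Psi$, where $\Psi$ is the antidiagonal matrix whose first $n+1$ entries are $1$ and whose last $n$ entries are $-1$; this $\theta$ has order $4$. Let $m$ be the order of $\theta$, fix a primitive $m$th root of unity $\zeta$, and put $z=u^m$. Define an affine group scheme over $k$ by
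$$\mc P(R)=\{g\in \sG(R[[u]])\mid g(u)=\theta(g(\zeta u))\}.$$
This is a special parahoric subgroup of the quasisplit $k((z))$-group attached to $(\sG,\sigma)$, and its Lie algebra $\mf p$ is the analogue over $k$ of the current algebra of \cite{CI}. Its reductive quotient $G_0=\sG^\theta$ is simple and simply connected; in type ${}^2A_{2n}$ it is $\mathrm{Sp}_{2n}$. Let $T_0=\sT^\theta$, let $\sX=X^*(T_0)$, and let $W_0$ be the Weyl group of $G_0$.

We write $\mc I$ and $\mc I^+$ for the preimages in $\mc P$ of the standard Borel subgroup of $G_0$ and of its unipotent radical. Their Lie algebras are $\mf i=\mf t_0\oplus\mf i^+$ and $\mf i^+$. We write $\mc T$, $\mc N$ and $\mc N^-$ for the subgroups of arcs in $\sT$ and in the two standard maximal unipotent subgroups of $\sG$. Then $\mc N^-\mc T\mc N$ is open in $\mc P$, and $\mc T=T_0\times\mc T^+$ with $\mc T^+$ pro-unipotent.

Let $\Delta$ be the set of $\sigma$-orbits of fundamental weights of $\sG$. For $i\in\Delta$, let $m_i$ be the size of the orbit and $\omega_i$ a representative. The $\omega_i$ restrict to the fundamental weights of $G_0$, and they identify $\mc T$ with $\prod_{i\in\Delta}k[[z^{1/m_i}]]^\times$.
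\end{notn}

All modules over these groups are rational, and $H^*$ denotes rational cohomology. Loop rotation grades the coordinate rings by $\frac1m\Z_{\geq0}$, with $z$ in degree one. We write $\dim_q$ for graded dimension, and compare graded dimensions coefficientwise. We let $\Dist$ denote the algebra spanned by the homogeneous distributions supported at the identity.

\begin{rem}\label{symm}
The algebra $\Dist(1+sk[[s]])$ is the ring $\Sigma$ of symmetric functions over $k$, which is a polynomial ring with one generator in each positive $s$-degree. Indeed, for $t=1+\sum t_js^j$ we have $\prod_l t(s_l)=\sum_\mu t_\mu m_\mu(s_1,s_2,\ldots)$, so the basis dual to the monomials $t_\mu$ multiplies as the monomial symmetric functions $m_\mu$ do. We write $\Sigma_n$ for the quotient ring of symmetric polynomials in $s_1,\ldots,s_n$.
\end{rem}

\begin{rem}\label{rankone}
Each positive root $\alpha$ of $G_0$ determines a rank one subgroup $\mc P_\alpha\leq\mc P$, with subgroups $\mc N_\alpha^-$, $\mc T_\alpha$, $\mc N_\alpha$. It acts on a $k[[s]]$-lattice $E$, for a suitable power $s$ of $u$, and is of one of two types.
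\begin{itemize}
\item The \emph{linear} type is $\mathrm{SL}_2(k[[s]])$ acting on $E=k[[s]]^2$. We write $(a,c)$ for the first column of a matrix.
\item The \emph{unitary} type is the group $\mc P$ of type ${}^2A_2$, and occurs for the long roots of $G_0$ in type ${}^2A_{2n}$. Here $s=u^2$ and $E=\{(a,ub,c)\mid a,b,c\in k[[s]]\}$. With $\ol a(s)=a(-s)$, the first column of a matrix satisfies
\begin{equation}\label{cone}
s^{-1}(\ol ac-a\ol c)+\zeta\, b\ol b=0.
\end{equation}
\end{itemize}
In both cases, right multiplication by $\mc T_\alpha=k[[s]]^\times$ scales the first column. If $\alpha$ is the simple root indexed by $i\in\Delta$, then $\mc T_\alpha$ is the $i$th factor of $\mc T$.
\end{rem}

\begin{rem}\label{invariants}
Since $p$ does not divide the order of the Weyl group, $k[\mf g]^\sG$ is a polynomial ring on homogeneous elements $F_1,\ldots,F_r$ of degrees $d_1,\ldots,d_r$. Every equivariant polynomial map $\mf g\to\mf g^*$ is a $k[\mf g]^\sG$-linear combination of the $dF_i$. Indeed, such a map is determined by its restriction to $\Lie(\sT)$, where Solomon's theorem \cite[Theorem 7.3.1]{Ben} applies.

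We choose the $F_i$ to be eigenvectors of $\sigma$. For $X\in\mf p$, the exponents of $z$ in $F_i(X)$ then lie in one coset $\Gamma_i$ of $\Z$, whose order $o_i$ in $\Q/\Z$ is the order of the eigenvalue. We have $o_i=2$ for the odd degrees in types ${}^2A_n$ and ${}^2E_6$ and for the Pfaffian in type ${}^2D_n$, we have $o_i=3$ for the two quartic invariants in type ${}^3D_4$, and otherwise $o_i=1$. Comparing with \eqref{table} gives
\begin{equation}\label{degrees}
o_id_i\leq h\qquad\text{for all }i.
\end{equation}
\end{rem}

\section{Highest weight modules}

Let $\lambda\in\sX$ be dominant. We call a finite dimensional graded $\mc P$-module a \emph{highest weight module of weight $\lambda$} if it is generated by a vector of degree zero and weight $\lambda$ which is fixed by $\mc N$ and $\mc T^+$. The same definitions make sense in characteristic zero. There the largest such module is the local Weyl module $W(\lambda)$, and we set $w_\lambda(q)=\dim_qW(\lambda)$. The goal of this section is the following bound in characteristic $p$.

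\begin{prop}\label{weyl}
Every highest weight module $V$ of weight $\lambda$ satisfies $\dim_qV\leq w_\lambda(q)$.
\end{prop}

When $\sigma=1$, this is a theorem of Bianchi, Macedo and Moura: $V$ is a quotient of the graded local Weyl module for the hyperalgebra of $\mf g[z]$, whose graded dimension does not depend on the field \cite[Theorem 1.5.2(b) and Corollary 1.5.3]{BMM}. Twisted hyperalgebras are studied in \cite{BM}. Since we need a particular parahoric subgroup in type ${}^2A_{2n}$, we give a direct proof for all $\sigma\neq1$.

\subsection{The rank one case}

\begin{lem}\label{rank-one-lemma}
Let $V$ be a $\mc P_\alpha$-module, and let $v\in V$ be a vector of weight $n\geq0$ for $\alpha^\vee$ which is fixed by $\mc N_\alpha$.
\begin{enumerate}[\normalfont(a)]
\item The algebra $\Dist(1+sk[[s]])=\Sigma$ acts on $v$ through $\Sigma_n$.
\item If $1+sk[[s]]$ fixes $v$, then so does every $g\in\mc N_\alpha^-(k)$ whose first column satisfies $s^n\mid c$ in the linear case, or $s^n\mid b$ and $s^{2n}\mid c$ in the unitary case.
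\end{enumerate}
\end{lem}

\begin{proof}
Let $Y=E$ in the linear case, and let $Y\subseteq E$ be the closed subscheme \eqref{cone} in the unitary case. Write $a_j,b_j,c_j$ for the coordinates. We first note that $(a_0,c_0)$ is a regular sequence in $k[Y]$. This is clear in the linear case. In the unitary case, give $b_j$ the weight $\sqrt{j+1}$ and the other variables the weight zero. The left side of \eqref{cone} is even in $s$, and by concavity its coefficient of $s^{2j}$ is $\pm\zeta b_j^2$ plus terms of smaller weight. These leading terms are pairwise coprime, so $k[Y]$ is free over $k[a_j,c_j\mid j\geq0]$ on the squarefree monomials in the $b_j$.

The first column identifies $\mc N_\alpha^-\mc T_\alpha$ with the open set $a_0\neq0$ of $Y$, and its translate by the Weyl element with the open set $c_0\neq0$. So $\mc P_\alpha/\mc N_\alpha$ is the union of these two sets, and by the previous paragraph every function on it extends to $Y$. Each matrix coefficient $g\mapsto\langle\phi,gv\rangle$ is therefore a homogeneous polynomial of degree $n$ in the first column of $g$. In other words, it is a matrix coefficient of the vector $v_1^{\otimes n}\in E^{\otimes n}$, where $v_1$ is the first basis vector. We regard the graded space $E^{\otimes n}$ as a free $k[s_1,\ldots,s_n]$-module. Setting $M=\Dist(\mc P_\alpha)\,v_1^{\otimes n}$, we obtain a map of modules $M\to V$ with $v_1^{\otimes n}\mapsto v$. An element $t\in\mc T_\alpha$ multiplies $v_1^{\otimes n}$ by $\prod_l t(s_l)$. By Remark \ref{symm}, this proves (a) and shows that $M$ is a $\Sigma_n$-submodule of $E^{\otimes n}$.

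In the situation of (b), the map $M\to V$ kills $\Sigma_n^+M$, where $\Sigma_n^+$ is the augmentation ideal. It also kills everything of sufficiently large degree, so we may truncate $M$ and $E^{\otimes n}$ and assume them finite dimensional. Since $\Sigma_n$ commutes with $\mc P_\alpha$, the group $\mc P_\alpha(\Sigma_n)$ acts compatibly on both. Let $Q(s)=\prod_l(s-s_l)\in\Sigma_n[s]$. Write the first column of $g$ as $(1,s^nc')$ or $(1,us^nb',s^{2n}c')$, and let $\tilde g\in\mc N_\alpha^-(\Sigma_n)$ have first column
$$(1,Qc')\qquad\text{or}\qquad\big(1,\,uQb',\,(-1)^nQ\ol Qc'\big),$$
respectively. The latter still satisfies \eqref{cone}. As $Q(s_l)=0$ for each $l$, the element $\tilde g$ fixes $v_1^{\otimes n}$. As $\tilde g\equiv g$ modulo $\Sigma_n^+$, it acts on $M/\Sigma_n^+M$ as $g$ does. Hence $gv=v$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Proposition \ref{weyl} for $\sigma\neq1$]
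We use the twisted affine root system, with canonical central element $\mathbf c$ and basic weight $\Lambda_0$; see \cite[Section 1]{CI}. The affine root groups in $\mc N_\alpha^-$ have the following coroots, for $j\geq0$. The coefficient of $s^j$ in $c$ (linear type) or of $s^{2j}$ in $c$ (unitary type) gives $-\alpha^\vee+j\mathbf c$, and the coefficient of $s^j$ in $b$ gives $-2\alpha^\vee+(2j+1)\mathbf c$. By Lemma \ref{rank-one-lemma}(b), the generator $v$ of $V$ is thus fixed by every affine root group $U_\beta\leq\mc P$ with $\langle\Lambda_0+\lambda,\beta^\vee\rangle\geq0$. Let $\mc S_\lambda$ be the closed subgroup generated by $\mc T$ and these root groups. It acts on $v$ by the character $\lambda$.

Modulo the null root, $\Lambda_0+\lambda=w\Lambda$ for a dominant weight $\Lambda$ of level one and an element $w$ of the affine Weyl group. In the partial affine flag variety attached to $\Lambda$, the $\mc P$-orbit of $w$ is $\mc P/\mc S_\lambda$. The matrix coefficients of $v$ give a graded embedding
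$$V^*\hookrightarrow H^0(\mc P/\mc S_\lambda,\mc L_\Lambda),$$
where $\mc L_\Lambda$ is the ample line bundle attached to $\Lambda$.

The closure $\mc X$ of the orbit is a Schubert variety. It is normal, has rational singularities, and is Frobenius split \cite[Theorem 0.3]{PR}. We claim that its boundary has codimension at least two. Counting root groups gives
$$\dim\mc P/\mc S_\lambda=\sum_{\alpha>0\text{ linear}}\langle\lambda,\alpha^\vee\rangle+2\sum_{\alpha>0\text{ unitary}}\langle\lambda,\alpha^\vee\rangle.$$
In type ${}^2A_{2n}$ this is always even. In the other types, the orbits in $\mc X$ are indexed by dominant weights congruent to $\lambda$ modulo the root lattice of $G_0$, so their dimensions have the same parity. This proves the claim, and hence $V^*\subseteq H^0(\mc X,\mc L_\Lambda)$.

By the properties of $\mc X$ just quoted, the character of this space is given by the Demazure formula, and is the same as in characteristic zero (see also \cite{Mat}). In characteristic zero its dual is a Demazure module, which is a highest weight module of weight $\lambda$. So its graded dimension is at most $w_\lambda(q)$.
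\end{proof}

\section{Cohomology of arc groups}

In this section, we compute the cohomology of $\mc P$ acting on $O\coloneqq k[\mc P]$ by conjugation. We then deduce the corresponding results for $\mc I$ acting on $k[\mf i^+]$ and $k[\mf i]$.

\begin{cons}\label{classes}
Let $D=z\frac d{dz}$. The map $\kappa(\gamma)=D(\gamma)\gamma^{-1}$ is a $1$-cocycle $\mc P\to\mf p$, whose values vanish at $u=0$. For $i\in\Delta$, let $\chi_i$ be the character of the Weyl module $V_i$ of $\sG$ with highest weight $\omega_i$, and let $\partial_Y$ be the right invariant derivation attached to $Y\in\mf g$. For $g,\gamma\in\mc P$, expand
$$\chi_i(g)=\sum_{j\geq0}\chi_{i,j}(g)z^j,\qquad(\partial_{\kappa(\gamma)}\chi_i)(g)=\sum_{j>0}\eta_{i,j}(\gamma)(g)z^j\qquad\left(j\in\tfrac1{m_i}\Z\right).$$
Each $\chi_{i,j}$ is invariant. Each $\eta_{i,j}$ is the image of $\kappa$ under an equivariant linear map $\mf p\to O$, so it defines a class in $H^1(\mc P,O)$. Similarly, for $X\in\mf p$ we expand
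$$F_i(X)=\sum_{j\geq0}x_{i,j}(X)z^j,\qquad (dF_i)_X(\kappa(\gamma))=\sum_{j>0}\xi_{i,j}(\gamma)(X)z^j\qquad(j\in\Gamma_i),$$
obtaining invariants $x_{i,j}$ and $1$-cocycles $\xi_{i,j}$ with values in $k[\mf p]$. In all four cases, $j$ is the degree for loop rotation.
\end{cons}

\begin{thm}\label{conj}
The algebra $H^*(\mc P,O)$ is the free graded-commutative algebra on the $\chi_{i,j}$ for $j\geq0$ and the $\eta_{i,j}$ for $j>0$.
\end{thm}

\subsection{The filtration by highest weights}

List the dominant weights as $\lambda_0,\lambda_1,\ldots$ in order of nondecreasing length for a $W_0$-invariant Euclidean norm, and put $\pi_n=\bigcup_{l\leq n}W_0\lambda_l$. Note that $\pi_n$ contains every weight in the convex hull of $W_0\lambda_n$. Let $O_n\subseteq O$ be spanned by the matrix coefficients of the modules whose weights lie in $\pi_n$. These are graded subcoalgebras with union $O$. Their graded pieces are finite dimensional, by the analogous fact for $G_0$ \cite[Chapter II.A]{Jan}, since each graded piece of $O$ is a finite sum of copies of the regular representation of $G_0$.

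Let $S_n$ be the graded dual algebra of $O_n$. It is a quotient of $\Dist(\mc P)$, and its finite dimensional graded modules are the graded $\mc P$-modules with weights in $\pi_n$. Let $\lambda=\lambda_n=\sum n_i\omega_i$, and let $1_\lambda\in S_n$ be the projector to the $\lambda$-weight space. By $W_0$-symmetry of weights, the kernel of $S_n\to S_{n-1}$ is $J_n=S_n1_\lambda S_n$, where $S_{-1}=0$. Finally, let
$$A_\lambda=\bigotimes_{i\in\Delta}\Sigma_{n_i},$$
which is a polynomial quotient of $\Dist(\mc T^+)$.

\begin{prop}\label{heredity}
We have $1_\lambda S_n1_\lambda=A_\lambda$. The $A_\lambda$-modules $S_n1_\lambda$ and $1_\lambda S_n$ are free, and multiplication gives an isomorphism $S_n1_\lambda\otimes_{A_\lambda}1_\lambda S_n\cong J_n$.
\end{prop}

\begin{proof}
Adding a nonzero nonnegative combination of positive roots to $\lambda$ increases its length, so $\mc N$ fixes $1_\lambda\in S_n1_\lambda$. By the triangular decomposition of $\Dist(\mc P)$, the algebra $1_\lambda S_n1_\lambda$ is a quotient of $\Dist(\mc T^+)$. By Lemma \ref{rank-one-lemma}(a), it is a quotient of $A_\lambda$. Every finite dimensional graded quotient of $L=S_n1_\lambda\otimes_{A_\lambda}k$ is a highest weight module, so $\dim_qL\leq w_\lambda(q)$ by Proposition \ref{weyl}.

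Inversion in $\mc P$ turns $L'=k\otimes_{A_\lambda}1_\lambda S_n$ into a left module. After applying the longest element $w_0\in W_0$ to its generator, the same argument bounds $\dim_qL'$ by $w_{-w_0\lambda}(q)$. This equals $w_\lambda(q)$, because $-w_0$ is trivial if $\sigma\neq1$ and comes from a pinned automorphism if $\sigma=1$. The graded Nakayama lemma now gives surjections
\begin{equation}\label{surj}
L\otimes A_\lambda\otimes L'\twoheadrightarrow S_n1_\lambda\otimes_{A_\lambda}1_\lambda S_n\twoheadrightarrow J_n,
\end{equation}
and therefore
\begin{equation}\label{count}
\dim_qO_n\leq\sum_{l\leq n}w_{\lambda_l}(q)^2\dim_qA_{\lambda_l}.
\end{equation}

In characteristic zero, \eqref{count} is an equality. Indeed, let $V(\mu)$ denote the irreducible $G_0$-modules. Keeping track of $G_0\times G_0$ in \eqref{surj}, we find that the graded multiplicity of $V(\mu)\boxtimes V(\nu)^*$ in $J_n$ is at most
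$$[W(\lambda):V(\mu)]_q\,[W(\lambda):V(\nu)]_q\,\dim_qA_\lambda.$$
The main theorem of \cite{CI} says that the projective cover of $V(\nu)$ is filtered by global Weyl modules, the one of weight $\lambda$ occurring with multiplicity $[W(\lambda):V(\nu)]_q$. That global Weyl module is free over $A_\lambda$ with fiber $W(\lambda)$ (see \cite{CI}, and \cite{CIK} for type ${}^2A_{2n}$). So the sum of our bounds over all $\lambda$ is the multiplicity of $V(\mu)$ in the projective cover. This is also the sum of the true multiplicities over all $n$, and so every bound is attained.

The group $\mc P$ is defined over the Witt vectors of $k$. Intersecting the characteristic zero version of $O_n$ with the integral coordinate ring gives a saturated lattice in each degree, and its reduction embeds in $O_n$. Hence \eqref{count} is an equality over $k$ as well. This forces the maps \eqref{surj} to be bijective, which gives all of the claims.
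\end{proof}

\begin{cor}\label{layers}
The bigraded space $H^*(\mc P,O_n/O_{n-1})$ is dual to the space $\Omega^*_{A_\lambda}$ of differential forms on $A_\lambda$, where $\lambda=\lambda_n$.
\end{cor}

\begin{proof}
Let $M=O_n/O_{n-1}$. The usual substitution $f\mapsto f(g_1,\ldots,g_l)\cdot g_1\cdots g_l$ identifies the cochain complex of $\mc P$ for the conjugation action with the Hochschild complex $M\otimes O^{\otimes\bullet}$ of the bicomodule $M$. The latter is the union of the complexes $M\otimes O_N^{\otimes\bullet}$ for $N\geq n$, whose cohomology is the graded dual of $\HH_*(S_N,J_n)$.

By Proposition \ref{heredity}, each $J_N$ is an idempotent ideal which is projective as an $S_N$-module. Thus $S_{N-1}\otimes^L_{S_N}S_{N-1}=S_{N-1}$, and Tor groups of $S_n$-modules may be computed over any $S_N$. Cyclic symmetry of the tensor product now gives isomorphisms, compatible as $N$ varies,
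$$\HH_*(S_N,\,S_n1_\lambda\otimes^L_{A_\lambda}1_\lambda S_n)\cong\HH_*(A_\lambda,\,1_\lambda S_n\otimes^L_{S_N}S_n1_\lambda)=\HH_*(A_\lambda,A_\lambda).$$
The last term is $\Omega^*_{A_\lambda}$, since $A_\lambda$ is a polynomial ring.
\end{proof}

\subsection{The conjugation action}

\begin{proof}[Proof of Theorem \ref{conj}]
Consider the monomials in the $\chi_{i,j}$ and $\eta_{i,j}$ in which no $\eta_{i,j}$ is repeated. We say that one has \emph{type} $\lambda=\sum n_i\omega_i$ if it has $n_i$ factors with first index $i$.

We first show that the monomials are linearly independent, by restricting to
$$H^*(\mc T,k[\mc T])=k[\mc T]\otimes H^*(\mc T^+,k).$$
By Remark \ref{symm}, $H^*(\mc T^+,k)$ is the Ext algebra of a polynomial ring. It is therefore exterior, with one generator for each $i\in\Delta$ and each positive $j\in\frac1{m_i}\Z$. As generators we may take the coefficients $\vartheta_{i,j}$ of $\vartheta_i(\gamma)=D\log\omega_i(\gamma)$, since these are homomorphisms of the right degrees, and they are nonzero at $\omega_i(\gamma)=1-z^{1/m_i}$.

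Translation by $T_0$ grades $k[\mc T]$ by $\sX$. Writing $\omega_i(t)=\sum_jt_{i,j}z^j$, the restrictions of $\chi_{i,j}$ and $\eta_{i,j}$ are
$$t_{i,j}\qquad\text{and}\qquad t_{i,0}\vartheta_{i,j}+\sum_{0<l<j}t_{i,j-l}\vartheta_{i,l}$$
in weight $\omega_i$, plus terms of lower weight. The displayed elements generate a free graded-commutative algebra. So in any linear relation among monomials, the coefficients of those of a maximal type vanish. This proves independence.

The functions $\chi_{i,j}$ and the values of $\eta_{i,j}$ are matrix coefficients of the modules $V_i[u]/u^N$, whose weights lie in the convex hull of $W_0\omega_i$. Thus the monomials of types $\lambda_0,\ldots,\lambda_n$ come from $H^*(\mc P,O_n)$. Let $\tau$ record the cohomological degree. By the $q$-binomial theorem, the monomials of type $\lambda$ have generating function
$$\prod_{i\in\Delta}\prod_{l=1}^{n_i}\frac{1+\tau q^{l/m_i}}{1-q^{l/m_i}},$$
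which is also the Hilbert series of $\Omega^*_{A_\lambda}$. By Corollary \ref{layers}, the dimension of $H^*(\mc P,O_n)$ in each bidegree is at most the number of monomials of types $\lambda_0,\ldots,\lambda_n$. Hence they span it, and we conclude by passing to the limit over $n$.
\end{proof}

\subsection{The Iwahori subgroup}

\begin{prop}\label{iwahori}
Let $\mc F$ be the free graded-commutative algebra on the $x_{i,j}$ and $\xi_{i,j}$ with $j\in\Gamma_i$ and $j>0$. Then
$$H^*(\mc I,k[\mf i^+])=\mc F\qquad\text{and}\qquad H^*(\mc I,k[\mf i])=k[\mf t_0]\otimes\mc F.$$
\end{prop}

\begin{proof}
The restrictions of the $\chi_i$ to $G_0$ have the fundamental weights as their highest weights, so they generate $k[G_0]^{G_0}$. By \cite[Sections 6 and 8]{Ste}, the functions $\chi_{i,0}-\chi_i(1)$ form a regular sequence cutting out the unipotent variety of $G_0$, which is normal. Since $p$ is good, its Springer resolution is a rational resolution \cite[Chapter 5]{BK}. The base change of this resolution along the flat map $\mc P\to G_0$ is $\mc P\times^{\mc I}\mc I^+$, so
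$$R\mathrm{Ind}_{\mc I}^{\mc P}k[\mc I^+]=O/(\chi_{i,0}-\chi_i(1))_{i\in\Delta}.$$
By Theorem \ref{conj}, the same sequence is regular on $H^*(\mc P,O)$. It follows that $H^*(\mc I,k[\mc I^+])$ is freely generated by the restrictions of the $\chi_{i,j}$ and $\eta_{i,j}$ with $j>0$.

We pass to the Lie algebra with a substitute for the logarithm, as in \cite{BR}. Our assumption on $p$ makes the Killing form nondegenerate, so we can define $\ell:\sG\to\mf g$ by $(\ell(g),Y)=\operatorname{tr}(\mathrm{Ad}(g)\,\mathrm{ad}(Y))$. This map commutes with all automorphisms of $\sG$, sends $1$ to $0$, and has differential the identity there. It induces a map $\mc P\to\mf p$. Let $\mathbb G_m$ act by a regular dominant cocharacter of $T_0$ combined with a large multiple of loop rotation. Then $\mc I^+$ and $\mf i^+$ are the loci attracted to $1$ and $0$, and their coordinate rings are positively graded polynomial rings. Since $\ell$ is an isomorphism on tangent spaces, it is an $\mc I$-equivariant isomorphism $\mc I^+\cong\mf i^+$.

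By Remark \ref{invariants}, there are power series $\phi_i$ and $\phi_{il}$ such that, on the formal neighborhood of $1\in\sG$ and with $X=\ell(g)$,
$$\chi_i(g)=\phi_i(F(X)),\qquad(\partial_Y\chi_i)(g)=\sum_l\phi_{il}(F(X))\,(dF_l)_X(Y).$$
For $X\in\mf i^+$ each $F_l(X)$ is divisible by $u$. So on the right sides, the coefficient of each power of $z$ is a polynomial function of $X$. The identities hold on the formal neighborhood of $0\in\mf i^+$, and hence on all of $\mf i^+$. This shows that $\mc F\to H^*(\mc I,k[\mf i^+])$ is surjective.

The completions of $k[\sG]^\sG$ at $1$ and of $k[\mf g]^\sG$ at $0$ are the Weyl invariants in the completed local rings of $\sT$ and $\Lie(\sT)$, so $\ell$ identifies them. Thus $\sigma$ has the same eigenvalues on the span of the $F_i$ as on the span of the fundamental characters, which it permutes. For each $j>0$ there are consequently as many $x_{i,j}$ as $\chi_{i,j}$, and as many $\xi_{i,j}$ as $\eta_{i,j}$. Our surjection is therefore bijective by counting dimensions.

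Finally, filter $k[\mf i]$ by the powers of the ideal generated by the invariant subspace $\mf t_0^*$. The filtration is finite in each polynomial degree, and has associated graded $k[\mf t_0]\otimes k[\mf i^+]$. All cohomology classes of the latter lift, because the $x_{i,j}$ and $\xi_{i,j}$ are defined on $\mf i$. This gives the second formula.
\end{proof}

\section{The Lazard Lie algebra}\label{lie}

In this section, we prove Theorem \ref{main-lie}. Fix $e\geq1$ with $p>eh$, and write
$$\mf k=z^e\mf i^+,\qquad\mf l=\mf i^+/\mf k,\qquad\text{so that}\quad\mf i/\mf k=\mf t_0\ltimes\mf l.$$

\subsection{Weights}

Let $\|\cdot\|$ be the norm on $\sX\otimes\R$ whose unit ball consists of the sums $\sum_{\beta\in\Phi}c_\beta\,\beta|_{T_0}$ with $0\leq c_\beta\leq1$.

\begin{lem}\label{weights}
Every weight of $\ext^*\mf l^*$ has norm at most $e$, and every nonzero $\mu\in\sX$ has norm at least $1/h$.
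\end{lem}

\begin{proof}
The free $k[[z]]$-module $\mf i^+$ becomes $\mf g((u))$ after extending scalars to $k((u))$. Thus $\mf l\cong\mf g^{\oplus e}$ as a $T_0$-module, which gives the first claim.

For the second, we may assume that $\mu$ is dominant. Let $2\rho$ be the sum of the positive roots in $\Phi$. For a dominant $\sigma$-invariant coweight $\nu$, we have $\langle\mu,\nu\rangle\leq\|\mu\|\langle2\rho,\nu\rangle$. So it is enough to find, for each $i$, a nonzero such $\nu$ with $\langle2\rho,\nu\rangle/\langle\omega_i,\nu\rangle\leq h$.

The highest coroot has $\langle2\rho,\nu\rangle=2h_0-2$. It works if $\omega_i$ is not minuscule, and it always works in types ${}^2A_n$ and ${}^3D_4$. If $\Phi$ is simply laced and $\omega_i$ is minuscule and fixed by $\sigma$, then $\nu=\omega_i^\vee$ satisfies $\langle2\rho,\nu\rangle=\sum_{\beta>0}\langle\beta,\nu\rangle^2=h_0\langle\omega_i,\nu\rangle$. The remaining cases, in Bourbaki's coordinates, are as follows:
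\[
\begin{array}{c|cccc}
\text{type}&B_n&C_n&{}^2D_n&{}^2E_6\\ \hline
\text{weight}&\omega_n&\omega_1&\omega_n&\omega_1\\
\nu&(1,\ldots,1)&(1,0,\ldots,0)&(1,\ldots,1,0)&\omega_1^\vee+\omega_6^\vee\\
\text{ratio}&2n&2n&2n&16
\end{array}
\]
In each of them the ratio is at most $h$.
\end{proof}

\begin{cor}\label{weight-zero}
The only $T_0$-weight of $H^*(\mf i/\mf k,k)$ is zero.
\end{cor}

\begin{proof}
A Lie algebra acts trivially on its cohomology, so every weight lies in $p\sX$. A nonzero one would have norm at least $p/h>e$.
\end{proof}

\subsection{The Cartan model}

\begin{defn}
A \textbf{complex with contractions} is a complex $(A,d)$ of $\mc I$-modules in nonnegative degrees, together with an equivariant map $A\to\mf i^*\otimes A$ of degree $-1$, where $\mf i^*$ is the continuous dual. We require that the resulting operators $\iota_X$ for $X\in\mf i$ anticommute, and that $d\iota_X+\iota_Xd$ be the action of $X$.
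\end{defn}

The Chevalley-Eilenberg complex of $\mf i/\mf k$ is an example. Another is the algebra $\Omega$ of noncommutative differential forms on $k[\mc I]$, with $\Omega^n=k[\mc I]\otimes(k[\mc I]/k)^{\otimes n}$ and with $\mc I$ acting by left translation. Here $\iota_X$ is the odd derivation with $\iota_X(f)=0$ and $\iota_X(df)=Xf$. The differential graded algebra $\Omega$ is a resolution of $k$, and $M\otimes\Omega^n$ is injective for every $\mc I$-module $M$. Hence $M\mapsto(M\otimes\Omega)^{\mc I}$ is an exact functor which computes $H^*(\mc I,M)$, compatibly with products.

\begin{cons}
For a complex with contractions $A$, let
$$\mc C(A)=(k[\mf i]\otimes\Omega\otimes A)^{\mc I}$$
be the space of equivariant polynomial maps $f:\mf i\to\Omega\otimes A$. We place linear forms in degree two, and define $(\partial f)(X)=(d-\iota_X)f(X)$. Equivariance implies that $X$ kills $f(X)$, so $\partial^2=0$. The functor $\mc C$ is exact, and filtering by polynomial degree shows that it preserves quasi-isomorphisms.

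The complex $\mc C\coloneqq\mc C(k)$ is a differential graded algebra, and each $\mc C(A)$ is a module over it. Evaluation at $X=0$ and at $1\in\mc I$ defines chain maps $\mathrm{ev}:\mc C(A)\to A$, and in particular an augmentation of $\mc C$. We define the algebra $\mc C_{\mf k}=(k[\mf k]\otimes\Omega)^{\mc I}$ in the same way.
\end{cons}

\begin{lem}\label{fiber}
Let $A$ be a finite dimensional complex with contractions, such that $H^*(A)$ has no nonzero $T_0$-weight. Then $\mathrm{ev}$ induces a quasi-isomorphism $k\otimes^L_{\mc C}\mc C(A)\to A$.
\end{lem}

\begin{proof}
Both sides preserve quasi-isomorphisms and turn short exact sequences into triangles. The truncations $\tau_{\leq n}A$ are stable under contractions, and $\tau_{\leq n}A/\tau_{\leq n-1}A\to H^n(A)[-n]$ is a quasi-isomorphism of complexes with contractions. So we may assume that $A$ lies in a single degree. Since $\mc I$ is connected and pro-solvable, $A$ is then a successive extension of trivial modules. For $A=k$ the claim is clear.
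\end{proof}

From now on, let $A=\ext^*(\mf i/\mf k)^*$ be the Chevalley-Eilenberg complex. Elements of $\mf k$ contract it to zero. Therefore restriction to $\mf k$, together with the augmentation of $A$, gives a surjection of differential graded algebras $\mathrm{res}:\mc C(A)\to\mc C_{\mf k}$.

\begin{lem}\label{koszul}
The map $\mathrm{res}$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Give $\mathrm{Sym}^n(\mf i^*)\otimes\Omega^b\otimes A^a$ the weight $2n+b+2a$. Contraction on $A$ preserves the weight, and the other three components of $\partial$ raise it. The resulting filtration is finite in each degree. On its associated graded, $\mathrm{res}$ is obtained by applying the exact functors $(-\otimes\Omega^b)^{\mc I}$ to the Koszul resolution $k[\mf i]\otimes\ext^*(\mf i/\mf k)^*\to k[\mf k]$.
\end{proof}

\subsection{The weight zero cohomology}

Multiplication by $z^e$ identifies the $\mc I$-modules $\mf i^+$ and $\mf k$. Since $F_i$ has degree $d_i$, the restriction map $H^*(\mc I,k[\mf i])\to H^*(\mc I,k[\mf k])\cong\mc F$ kills $\mf t_0^*$ and is given by
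\begin{equation}\label{shift}
x_{i,j}\mapsto x_{i,j-ed_i},\qquad\xi_{i,j}\mapsto\xi_{i,j-e(d_i-1)},
\end{equation}
where a generator with nonpositive second index is read as zero.

Let $B$ be the ordered list consisting of a basis of $\mf t_0^*$ and of the $x_{i,j}$ with $e(d_i-1)<j\leq ed_i$. There are $e$ such values of $j$ for each $i$. The members of $B$ are central cocycles in $\mc C(A)$ which lie in $\mc C$ and vanish on $\mf k$. Form the $\mc C$-module
$$\mc C'=\mc C\otimes\ext(y_b\mid b\in B),\qquad\partial y_b=b,$$
and extend the restriction map to $\mc C'\to\mc C_{\mf k}$ by sending each $y_b$ to zero.

\begin{lem}\label{acyclic}
The map $\mc C'\to\mc C_{\mf k}$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Filter by polynomial degree, giving $y_b$ the polynomial degree of $b$ minus one. By Proposition \ref{iwahori}, the map on first pages is the map
$$k[\mf t_0]\otimes\mc F\otimes\ext(y_b)\to\mc F$$
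described by \eqref{shift}. The differential $\ol\partial$ on the first page is a derivation which kills invariant polynomials and sends $y_b$ to $b$. A $1$-cocycle $\xi:\mc I\to k[\mf i]$ is represented by $d\xi\in k[\mf i]\otimes\Omega^1$. So up to sign, the value of $\ol\partial\xi$ at $X$ is the derivative of $\gamma\mapsto\xi(\gamma)(X)$ at $1$ in the direction $X$. The derivative of $\kappa$ at $1$ is $D$, and $(dF_i)_X(DX)=D(F_i(X))$. Therefore
$$\ol\partial\xi_{i,j}=\pm j\,x_{i,j}.$$

The map on first pages is thus a tensor product of maps of complexes. One factor is the Koszul resolution of $k$ over $k[\mf t_0]$, and there is one more for each pair $(i,j)$.
\begin{enumerate}[(i)]
\item For $0<j\leq e(d_i-1)$, the factor is $k[x]\otimes\ext(\xi)\to k$ with $\ol\partial\xi=\pm jx$. By \eqref{degrees}, $o_ij$ is a positive integer less than $eh<p$. So $j\neq0$ in $k$, and the map is a quasi-isomorphism.
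\item For $e(d_i-1)<j\leq ed_i$, the factor is $k[x]\otimes\ext(\xi,y)\to\ext(\xi)$ with $\ol\partial y=x$. Replacing $\xi$ by the cocycle $\xi\mp jy$ shows that this is a quasi-isomorphism.
\item For $j>ed_i$, the factor is an isomorphism.
\end{enumerate}
Hence the map is an isomorphism on second pages. The filtrations are finite in each degree, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-lie}]
By Lemma \ref{koszul}, the kernel of $\mathrm{res}$ is acyclic, so each $b\in B$ is equal to $\partial\tilde y_b$ for some $\tilde y_b$ in this kernel. Let $\psi:\mc C'\to\mc C(A)$ be the $\mc C$-linear map sending each ordered product of the $y_b$ to the ordered product of the $\tilde y_b$. It is a chain map because the elements $b$ are central. The composite $\mathrm{res}\circ\psi$ is the map of Lemma \ref{acyclic}, so $\psi$ is a quasi-isomorphism.

Now $\mc C'$ is a finite successive extension of shifts of $\mc C$, and $k\otimes_{\mc C}\mc C'=\ext(y_b)$ has zero differential. By Corollary \ref{weight-zero} and Lemma \ref{fiber}, applying $k\otimes^L_{\mc C}-$ to $\psi$ gives a quasi-isomorphism $\ext(y_b)\to A$. In other words, the ordered products of the classes $\mathrm{ev}(\tilde y_b)$ form a basis of $H^*(\mf i/\mf k,k)$. This algebra is graded-commutative and $p$ is odd, so it is the exterior algebra on these classes. There are $\dim\mf t_0$ of them in degree one, and $e$ in degree $2d_i-1\geq3$ for each $i$.

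On the other hand, $A^{T_0}=\ext^*\mf t_0^*\otimes(\ext^*\mf l^*)^{T_0}$ as differential graded algebras, so Corollary \ref{weight-zero} gives
$$H^*(\mf i/\mf k,k)=\ext^*\mf t_0^*\otimes H^*(\mf l,k)^{T_0}.$$
The degree one part must be $\mf t_0^*$, and we finish by dividing by the ideal it generates.
\end{proof}

\section{On parahoric subgroups}\label{parahoric}

We now return to a reductive group $G$ over $K$ and prove Theorem \ref{main}. We treat Iwahori subgroups of simply connected groups first, and then deduce the general case by transfer.

\subsection{The simply connected case}

Suppose that $G$ is absolutely simple and simply connected. Write $e=e_K$ and $h=h(G)$, and let $\F_{p^f}$ be the residue field. We assume that $p-1>eh$, which forces $p\geq5$. Let $I\leq G(K)$ be an Iwahori subgroup, with pro-$p$ radical $I^+$.

The group $G$ becomes quasisplit over the maximal unramified extension $K^{\rm ur}$. Since $p\geq5$, inertia acts tamely on the Dynkin diagram. So $G_{K^{\rm ur}}$ is the twist of a split group by a pinned automorphism $\sigma$, say of order $m_0$, and we use the notation of Subsection \ref{review} for this pair. For a point $x$ of the standard apartment, the associated graded of the Moy-Prasad filtration on $\Lie(G)(K^{\rm ur})$ is the twisted loop algebra $\mf g[z^{\pm1/m_0}]^\sigma$. Here $z$ is the symbol of a uniformizer of $K$, the symbol of $p$ is a nonzero multiple of $z^e$, and the grading is given by evaluating affine roots at $x$. The simple affine roots of a chamber satisfy a relation
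\begin{equation}\label{labels}
\sum_ia_i\alpha_i=\frac1{em_0},\qquad\text{where}\quad m_0\sum_ia_i=h
\end{equation}
and the $a_i$ are the labels in \cite[Chapter 4]{Kac}.

Reductive groups over finite fields are quasisplit, so the chamber of $I$ lies in a Frobenius-stable chamber over $K^{\rm ur}$. Let $x$ be the point of the latter at which all $\alpha_i$ are equal. It is fixed by Frobenius, and the common value is $1/(eh)>1/(p-1)$. Hence $I^+=G_{x,\frac1{p-1}+}$, and Theorem \ref{perdue} applies to $I^+$. It shows that $\ol{\mf l}\coloneqq\gr I^+/\varepsilon\gr I^+$ is a Lie algebra over $\F_{p^f}$ with
$$\ol{\mf l}\otimes_{\F_{p^f}}k\cong\mf i^+/z^e\mf i^+=\mf l.$$
Moreover, $I/I^+=T_x(\F_{p^f})$ for an $\F_{p^f}$-form $T_x$ of $T_0$, which acts on $\ol{\mf l}$ compatibly with this isomorphism.

\begin{rem}\label{range}
Conversely, if $G$ is tame and some point $x$ of a chamber has $G_{x,0+}=G_{x,\frac1{p-1}+}$, then $\alpha_i(x)>\frac1{p-1}$ for all $i$, and \eqref{labels} gives $p-1>eh$.
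\end{rem}

\begin{lem}\label{E1}
The algebra $H^*(\ol{\mf l},\F_p)^{I/I^+}\otimes_{\F_p}k$, with $\ol{\mf l}$ viewed as a Lie $\F_p$-algebra, is exterior on $ef$ generators of degree $2d_i-1$ for each $i$.
\end{lem}

\begin{proof}
The Lie algebra $\ol{\mf l}\otimes_{\F_p}k$ is the direct sum of $f$ Frobenius twists of $\mf l$. By the K\"unneth formula, its cohomology is a sum of tensor products of weight spaces, indexed by tuples $(\mu_0,\ldots,\mu_{f-1})$ of weights of $H^*(\mf l,k)$. The group $T_x(\F_{p^f})$ acts on such a summand by the character $\sum_np^n\mu_n$. This character is trivial exactly when
$$\sum_np^n\mu_n=(p^f\varphi-1)\mu$$
for some $\mu\in\sX$, where $\varphi$ is the finite order automorphism of $\sX$ defining $T_x$. Since $\varphi$ permutes the weights of $\mf l$ with their multiplicities, it preserves $\|\cdot\|$. Lemma \ref{weights} then gives
$$(p^f-1)\|\mu\|\leq\sum_np^n\|\mu_n\|\leq e\,\frac{p^f-1}{p-1}.$$
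So $\|\mu\|<1/h$, and thus $\mu=0$. If some $\mu_n$ were nonzero, the first such would lie in $p\sX$ and have norm at least $p/h>e$, which is impossible. The invariants are therefore the tensor product of $f$ Frobenius twists of $H^*(\mf l,k)^{T_0}$, and Theorem \ref{main-lie} applies.
\end{proof}

\begin{prop}\label{sc-case}
The algebra $H^*(I,\Z_p)$ is exterior over $\Z_p$, with $[K:\Q_p]$ generators of degree $2d_i-1$ for each $i$.
\end{prop}

\begin{proof}
The group $I/I^+$ has order prime to $p$, and so lifts to a subgroup of $I$. Taking its invariants in Theorem \ref{spectral}, we get a multiplicative spectral sequence from $H^*(\ol{\mf l},\F_p)^{I/I^+}$ to $H^*(I,\F_p)$. By Lemma \ref{E1}, $\dim H^*(I,\F_p)\leq2^{efr}$. By Theorem \ref{rational} and universal coefficients, the opposite inequality holds, with equality only if $H^*(I,\Z_p)$ is torsion-free. So there is no torsion, and the spectral sequence degenerates.

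Choose a bihomogeneous basis for the indecomposables of $E_1=E_\infty$. It has $ef$ elements of degree $2d_i-1$ for each $i$. Lifts of these generate $H^*(I,\F_p)$, and further lifts generate $H^*(I,\Z_p)$ by Nakayama's lemma. Since their degrees and $p$ are odd, we obtain a surjection from the stated exterior algebra onto $H^*(I,\Z_p)$. Both sides are free of rank $2^{efr}$, so it is an isomorphism.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{main}]
Let $I\leq P$ be an Iwahori subgroup, and let $I_{\rm sc}\leq G_{\rm sc}(K)=\prod H_i(K_i)$ be the Iwahori subgroup of the same chamber. Set $P'=I_{\rm sc}\times(Z(K)\cap P)$. By our assumption on $Z$, the second factor is the product of $\Z_p^{[K:\Q_p]\dim Z}$ and a finite group of order prime to $p$. Proposition \ref{sc-case} and the K\"unneth formula show that $H^*(P',\Z_p)$ is the exterior algebra in the theorem.

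The kernel $N$ of the isogeny $G_{\rm sc}\times Z\to G$ embeds in the center of $G_{\rm sc}$, so its order is prime to $p$. Let $\tilde P$ be the preimage of $P$ in $G_{\rm sc}(K)\times Z(K)$. The kernel and cokernel of $\tilde P\to P$ embed in $N(K)$ and $H^1(K,N)$, and so have order prime to $p$. The projection of $\tilde P$ to $G_{\rm sc}(K)$ is a compact subgroup containing $I_{\rm sc}$, hence a parahoric subgroup $P_{\rm sc}$. Thus $[\tilde P:P']=[P_{\rm sc}:I_{\rm sc}]$ is also prime to $p$.

By transfer, $H^*(P,\Z_p)\to H^*(P',\Z_p)$ is split injective. Its cokernel is therefore torsion-free, and it has rank zero by Theorem \ref{rational}. So the map is an isomorphism. As $[P:I]$ is prime to $p$, the same argument applies to $H^*(P,\Z_p)\to H^*(I,\Z_p)$.
\end{proof}

\begin{cor}\label{noncompact}
Keep the assumptions of Theorem \ref{main}, and let $G(K)^0$ be the subgroup generated by all parahoric subgroups. Then restriction gives an isomorphism
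$$\Ext^*_{G(K)^0}(\F_p,\F_p)\cong H^*(I,\F_p),$$
where $\Ext$ is computed in the category of smooth $\F_p$-representations.
\end{cor}

\begin{proof}
The group $G(K)^0$ acts on the building with the closed chamber of $I$ as a strict fundamental domain, and the stabilizer of a facet $F$ is the parahoric subgroup $P_F$. The cellular chain complex resolves $\F_p$ by the compact inductions of the trivial representations of the $P_F$. This gives a spectral sequence converging to the left side, with $E_1^{s,t}=\bigoplus_{\dim F=s}H^t(P_F,\F_p)$. By Theorem \ref{main}, its rows are the cochain complexes of the closed chamber with constant coefficients $H^t(I,\F_p)$. The closed chamber is contractible, so the result follows.
\end{proof}

\begin{rem}\label{sharp}
The inequality in Theorem \ref{main} cannot be weakened to $p-1\geq eh$. Suppose that $p-1=en$ with $n\geq2$, and let $K$ be the subfield of index $n$ in $\Q_p(\zeta_p)$. Multiplication by $\zeta_p$ on $\Z_p[\zeta_p]$ is an element of order $p$ in $\mathrm{SL}_n(\mc O_K)$. By Quillen's theorem on the Krull dimension of cohomology rings \cite[Section 13]{Qui}, $H^*(\mathrm{SL}_n(\mc O_K),\F_p)$ is then nonzero in infinitely many degrees. We do not determine the cohomology of parahoric subgroups when $p-1\leq eh$.
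\end{rem}

\end{document}
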